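\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\cM{{\cal M}}
\def\cP{{\cal P}}
\def\cZ{{\cal Z}}
\def\cD{{\cal D}}
\def\cU{{\cal U}}
\def\cR{{\cal R}}
\def\cF{{\cal F}}
\def\cT{{\cal T}}
\def\rd{{\rm d}}
\def\pa{\partial}
\title{Spinning particle and two-sphere\\ in an arbitrary background}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The Anti-de Sitter (AdS) spinning particle of Kuzenko, Lyakhovich, Segal
and Sharapov carries its spin on a two-sphere and has two gauge
symmetries, which fix the mass and the spin. We extend its action to
arbitrary gravitational and electromagnetic backgrounds in any dimension
$d\ge3$, keeping the canonical brackets and both gauge symmetries. The
two constraints are read off from a Jacobi field along a short spacelike
geodesic. They commute exactly, on an open domain containing all states
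that obey an explicit bound on the tidal and Lorentz forces. Near flat
space they probe the background up to the distance $s/m$ from the
particle. We prove that this distance, and its AdS analogue, is the least
possible. In particular, no curvature corrections with finitely many
derivatives can make the constraints involutive. For the continuous spin
version of the model no finite distance suffices.
\end{abstract}

\section{Introduction}

We construct an action for a spinning particle on the bundle $\cM^6$ of
null directions over an arbitrary curved space-time, with two gauge
symmetries fixing its mass and spin. On AdS space it reduces to the
massive model of Kuzenko, Lyakhovich, Segal and Sharapov [1], and on
Minkowski space to that of Ref.~[2].

The model of Ref.~[1] is defined by two constraints on $T^*\cM^6$,
$$
R^2p^2+M\approx0,\qquad R^2(p\cdot b)^2k^2+\delta\approx0 .
\eqno{(1)}
$$
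Here $R$ is the AdS radius, $M$ and $\delta$ are constants, $p$ is the
covariant momentum, the null vector $b$ represents a point of $S^2$, and
$k$ is conjugate to $b$. As shown in Refs.~[1, 3], these constraints are
in involution only if the curvature is constant. Ref.~[1] left open
whether curvature dependent terms can restore the involution on a general
background. We answer this question as follows.

Such terms exist, and we give them exactly, with an electromagnetic field
included. They are integrals along a geodesic segment, whose length near
flat space is M\o ller's radius $s/m$. No shorter range is possible, even
at first order in the external field and whether one expands around
Minkowski or AdS space. So the answer is negative for local terms and
positive for terms of finite range, and the threshold is known exactly.

Let us recall what was known. The Lagrangian of Ref.~[2] belongs to a
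family with a Wess--Zumino term, found by Lyakhovich, Segal and Sharapov
[4]. They coupled to general fields only its degenerate member, in which
the spin constraint is replaced by two second-class ones. Our results
cover all the other massive members with imaginary Wess--Zumino parameter.
The difficulty with minimal electromagnetic coupling was studied in
Ref.~[5], and the restriction to constant curvature reappeared in
six-dimensional [6] and continuous spin [7] models. Kaparulin and
Lyakhovich [8] observed that gauge equivalent positions of a free particle
fill a cylinder. Kaparulin and Retuntsev [9] then coupled such a particle
to electromagnetism in flat three-dimensional space by evaluating the
potential on the axis of the cylinder, and argued on physical grounds that
there is no alternative. In gravity, displacements of the world line were
treated perturbatively in Ref.~[10]. Recently Kim and Lee [11] obtained
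spin-gauge-invariant couplings of the spherical top, locating its centre
by geodesic deviation to all orders. In their framework interactions
modify the symplectic structure, and a displaced position variable brings
extra terms into the Lagrangian.

The idea of coupling the particle at its centre of mass thus belongs to
Refs.~[9, 11]. In the problem of Ref.~[1], however, the brackets on
$T^*\cM^6$ are given and only the constraints may change. The passage to
the centre must therefore be an exact canonical transformation in curved
space. Our starting point is that one Hamiltonian flow, the flow of Jacobi
fields along spacelike geodesics, has two natural cross-sections. One is
an open part of $T^*\cM^6$. The other is the familiar phase space of a
spinning body with the Tulczyjew--Dixon condition [12, 13]. The map
between them is the required transformation.

The paper is arranged as follows. Sec.~2 embeds the phase space into a
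larger one. In Sec.~3 we derive the constraints and the action. In Sec.~4
we find the motion of the centre, recover the AdS model and estimate the
domain of the action. Sec.~5 proves the lower bound on the range. The
Conclusion lists what remains open.

\section{Covariant realization for the phase space}

Let $\cM^d$, $d\ge3$, be a smooth time-oriented space-time of signature
$(-+\dots+)$, with vielbein one-forms $e^a$, torsion-free connection
$\omega_{ab}$ and covariant differential $D$. The particle has charge $q$
and moves in a potential $A$. No field equations are assumed. Our
conventions are
$D^2v^a=\frac12\cR^a{}_{bcd}v^be^c\wedge e^d$ and
$F=\rd A=\frac12F_{ab}e^a\wedge e^b$. For a symplectic potential $\theta$
we define Hamiltonian fields by $\iota_{X_H}\rd\theta=-\rd H$, and
$\{f,H\}=X_Hf$.

Consider the $(4d-2)$-dimensional manifold $\cP$ whose points consist of
$x\in\cM^d$ and three vectors $p,n,j$ at $x$, with
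$$
n^2=1,\qquad n\cdot j=0 .
\eqno{(2)}
$$
We equip it with the one-form
$$
\theta=p_ae^a+j_aDn^a+qA=P_m\rd x^m+j_a\rd n^a ,
\eqno{(3)}
$$
where
$$
P_m=p_m-\tfrac12\omega_{mab}S^{ab}+qA_m,\qquad S^{ab}=n^aj^b-n^bj^a .
\eqno{(4)}
$$
Thus $\cP$ is the cotangent bundle of the bundle of unit spacelike
vectors, $P_m$ is conjugate to $x^m$, and $S^{ab}$ are the Lorentz
generators. The symplectic form is
$$
\rd\theta=Dp_a\wedge e^a+Dj_a\wedge Dn^a
+\tfrac12\cR_{abcd}\,j^an^be^c\wedge e^d+qF .
\eqno{(5)}
$$
We specify vector fields on $\cP$ by the values of $e,Dp,Dn,Dj$ on them.
For instance, Eq.~(5) shows that the Hamiltonian field of $\frac12j^2$ is
$$
e=0,\qquad Dp=0,\qquad Dn=j,\qquad Dj=-j^2n .
\eqno{(6)}
$$
It leaves $x$, $p$ and $S$ unchanged.

For a constant $h\ge0$, define $\cZ_h\subset\cP$ by
$$
p\cdot n=0,\qquad j^2=h^2,\qquad p\cdot j<0 .
\eqno{(7)}
$$
By Eq.~(6), $\{p\cdot n,\frac12j^2\}=p\cdot j\ne0$. Hence $\cZ_h$ is a
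symplectic submanifold of dimension $4d-4$.

The manifold $\cZ_0$ is the phase space of Ref.~[1]. To see this, let
$\cM^{2d-2}$ be the bundle of null directions over $\cM^d$, with fibre
$S^{d-2}$. Its cotangent bundle is described by $(x,p,b,k)$ with
$$
b^2=0,\quad b\ne0,\quad k\cdot b=0,\qquad
(b,k)\sim(\lambda b,\lambda^{-1}k+\alpha b),\quad\lambda\ne0 ,
\eqno{(8)}
$$
and the canonical one-form is $p_ae^a+k_aDb^a+qA$. Where
$(p\cdot b)^2k^2\ne0$, each class (8) has exactly one representative with
$p\cdot k=0$, $k^2=1$ and $p\cdot b<0$. Put $j=b$ and $n=-k$ for it. Then
$j\cdot Dn=k\cdot Db$, so $(\cZ_0,\theta)$ is precisely this open part of
$T^*\cM^{2d-2}$ with its canonical one-form.

For any $h$, the variables $x,P,S$ commute with $j^2$. Their Dirac
brackets on $\cZ_h$ therefore equal their Poisson brackets on $\cP$. They
also determine the point of $\cZ_h$, because
$$
(Sp)^a\equiv S^{ab}p_b=(p\cdot j)\,n^a,\qquad j^b=n_aS^{ab} .
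\eqno{(9)}
$$
Let ${\cal O}_h$ be the set of non-zero simple bivectors with
$\frac12S_{ab}S^{ab}=h^2$, with its coadjoint orbit symplectic form. In a
given vielbein, Eq.~(9) identifies $\cZ_h$ with the part $(Sp)^2>0$ of
$T^*\cM^d\times{\cal O}_h$. The brackets of $x,P,S$ do not depend on the
background. For $d=4$ this is the phase space of Ref.~[4] with
Wess--Zumino parameter $ih$. For $h=0$ one has
$(Sp)^2=(p\cdot b)^2k^2$.

\section{Derivation of the constraints and the action}

We use the flow of $H=p\cdot n$ on the surface $H=0$. Let $\sigma$ be its
parameter, and let a prime denote $D/\rd\sigma$. The flow is
$$
x'=n,\qquad n'=0,\qquad j'=-p,\qquad p'=\cF ,
\eqno{(10.a)}
$$
$$
\cF^a=\cR^a{}_{bcd}\,n^bj^cn^d+qF^a{}_bn^b .
\eqno{(10.b)}
$$
Indeed, contract this field with the form (5). The first term gives
$\cF\cdot e-n\cdot Dp$, the second gives $-p\cdot Dn$, and the last two
give $-\cF\cdot e$. The sum is $-\rd H$.

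So $x(\sigma)$ is a spacelike geodesic parametrized by length, and for
$q=0$ the vector $j(\sigma)$ is a Jacobi field along it.\footnote{The
symplectic geometry of Jacobi fields is classical [14]. Written for $p$
and $S$ with $q=0$, Eq.~(10) is one of the transport laws for momentum and
angular momentum studied in Ref.~[15].} The function $f(\sigma)=j^2$ obeys
$$
f'=-2p\cdot j,\qquad f''=-2\Lambda ,
\eqno{(11.a)}
$$
$$
\Lambda=-p^2+j\cdot\cF
=-p^2+\tfrac14\cR_{abcd}S^{ab}S^{cd}-\tfrac12qF_{ab}S^{ab} .
\eqno{(11.b)}
$$
Thus $\cZ_h$ is the cross-section of the flow on which $f$ rises through
the value $h^2$. A second cross-section $\cD$ consists of maxima of $f$:
$$
p\cdot n=p\cdot j=0,\qquad j\ne0,\qquad\Lambda>0,\qquad
p\ \mbox{future timelike}.
\eqno{(12)}
$$
It is symplectic, since $\{p\cdot j,p\cdot n\}=\Lambda$. On $\cD$ the
vector $j$ is spacelike and $S^{ab}p_b=0$, which is the Tulczyjew--Dixon
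condition.

Let $w(\sigma)$ be the solution of Eq.~(10) starting at $w\in\cZ_h$. Let
$\cU_h$ be the set of those $w$ for which $f'$ has a first positive zero
$\sigma_*$ and $w(\sigma_*)\in\cD$. This zero is simple, and $f'>0$ on
$[0,\sigma_*)$. Hence $\cU_h$ is open, and $\sigma_*$ is smooth on it by
the implicit function theorem. We put
$$
\Phi:\ \cU_h\to\cD,\qquad\Phi(w)=w(\sigma_*)=(x_*,p_*,n_*,j_*),
\eqno{(13)}
$$
and call $x_*$ the centre of the particle.

{\it The map $\Phi$ is a canonical transformation of $\cU_h$ onto an open
subset of $\cD$. More precisely,}
$$
\Phi^*\theta=\theta+\rd\Big(q\int_0^{\sigma_*}A_mx'^m\,\rd\sigma\Big).
\eqno{(14)}
$$
To prove this, set $\Phi_t(w)=w(t\sigma_*(w))$ for $0\le t\le1$. Since
$\pa_t\Phi_t=\sigma_*X_H$, Cartan's formula gives
$$
\pa_t\Phi_t^*\theta=-\sigma_*\,\rd(H\circ\Phi_t)
+\rd\big(\sigma_*\,\theta(X_H)\circ\Phi_t\big).
\eqno{(15)}
$$
Now $H\circ\Phi_t=0$ and $\theta(X_H)=H+qA\cdot n$, so integration over
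$t$ yields Eq.~(14). Therefore $\Phi$ preserves the symplectic forms, and
it is a local diffeomorphism because the dimensions agree. It is also
injective. Indeed, $f$ increases strictly on $[0,\sigma_*]$, so $w$ is the
first point with $f=h^2$ on the backward trajectory from $\Phi(w)$.

We can now define the mass and the spin as functions on $\cU_h$:
$$
m_*=\sqrt{-p_*^2},\qquad s_*=\sqrt{j_*^2} .
\eqno{(16)}
$$
{\it In every background these functions are independent and}
$$
\{m_*,s_*\}=0 .
\eqno{(17)}
$$
Since $\Phi$ is canonical, it suffices to check this for $p^2$ and $j^2$
on $\cD$. The field (6) is tangent to $\cD$, because it sends $p\cdot n$
to $p\cdot j$ and $p\cdot j$ to $-j^2p\cdot n$. It is therefore the
Hamiltonian field of the restriction of $\frac12j^2$ to $\cD$. It
preserves $p^2$, which proves Eq.~(17). Independence holds because small
separate rescalings of $p$ and $j$ do not lead out of $\cD$.

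Fix constants $m>0$ and $s>h$, and take the constraints
$C_1=m^2-m_*^2$ and $C_2=m_*^2s_*^2-m^2s^2$. To display their curvature
terms, note that Eq.~(10) implies
$$
(p^2)'=2p\cdot\cF,\qquad
\big((p\cdot j)^2-p^2j^2\big)'=2\big((p\cdot j)\,j-j^2p\big)\cdot\cF .
\eqno{(18)}
$$
Integrating from $0$ to $\sigma_*$, we obtain
$$
C_1=p^2+m^2+2\int_0^{\sigma_*}p\cdot\cF\,\rd\sigma ,
\eqno{(19.a)}
$$
$$
C_2=(Sp)^2-h^2p^2-m^2s^2
+2\int_0^{\sigma_*}\big((p\cdot j)\,j-j^2p\big)\cdot\cF\,\rd\sigma .
\eqno{(19.b)}
$$
The terms outside the integrals are the minimally coupled constraints. The
integrals, taken along $w(\sigma)$, are the contributions asked for in
Ref.~[1]. By Eq.~(17), $\{C_1,C_2\}=0$ identically on $\cU_h$.

As an illustration, keep only the first order in $\cR$ and $F$. Inside the
integrals one may then put $j(\sigma)=j-\sigma p$ and
$\sigma_*=p\cdot j/p^2$. The Taylor expansion of the correction in
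Eq.~(19.a) is
$$
2\sum_{l\ge0}\frac{\sigma_*^{l+1}}{l!}\,p^an^b
\Big[\Big(\frac{j^c}{l+1}-\frac{\sigma_*p^c}{l+2}\Big)n^d\,
\nabla_n^l\cR_{abcd}+\frac{q}{l+1}\nabla_n^lF_{ab}\Big].
\eqno{(20)}
$$
It contains derivatives of all orders. We show in Sec.~5 that this cannot
be avoided.

The action is $\int\theta-\int\lambda_iC_i\,\rd\tau$, for paths in $\cU_h$
and Lagrange multipliers $\lambda_i$. For $h=0$ it reads, in the variables
(8),
$$
{\cal S}=\int\rd\tau\Big((p_m+qA_m)\dot x^m+k_a\frac{Db^a}{\rd\tau}
-\lambda_1C_1-\lambda_2C_2\Big).
\eqno{(21)}
$$
For every $h$ it has the two gauge symmetries
$$
\delta w=\epsilon_i(\tau)\{w,C_i\},\qquad
\delta\lambda_i=\dot\epsilon_i,\qquad i=1,2 .
\eqno{(22)}
$$
Indeed, up to boundary terms the variation of $\int\theta$ is
$-\int\epsilon_i\dot C_i\,\rd\tau$. By involution, that of the remaining
term is $-\int\dot\epsilon_iC_i\,\rd\tau$, and the sum is a boundary term.
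The number of physical degrees of freedom is $2d-4$, as for the free
particle. For $d=4$ these are three positions and one spin variable.

Non-minimal interactions are easily included. Write the constraints as
$$
T_1=m-m_*,\qquad T_2=s_*-s ,
\eqno{(23)}
$$
and replace $m$ by any positive scalar function of $x_*$, $p_*/m_*$ and
$S_*$. Such a function is invariant under the field (6), so $T_1$ and
$T_2$ still commute. This allows an arbitrary magnetic moment and
arbitrary spin-induced multipoles.

\section{The model in terms of the centre of mass}

Let us first identify the dynamics for constant $m$. By Eq.~(14), the
action equals, up to a boundary term, $\int\theta$ for paths in $\cD$ with
$p^2=-m^2$ and $j^2=s^2$. Impose these two conditions and the two
equations in (12) by multipliers. The equations of motion become
$\iota_{\dot w}\rd\theta=-\rd{\cal H}$ on $\cP$, where ${\cal H}$ is a
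combination of scalar products of $p,n,j$. Take the coefficient of $e^a$
in this equation. Also contract it with a simultaneous Lorentz rotation of
$p,n,j$, which leaves ${\cal H}$ invariant. Omitting the stars, one finds
from Eq.~(5)
$$
\frac{Dp_a}{\rd\tau}=-\tfrac12\cR_{abcd}\dot x^bS^{cd}+qF_{ab}\dot x^b,
\qquad
\frac{DS^{ab}}{\rd\tau}=p^a\dot x^b-p^b\dot x^a ,
\eqno{(24)}
$$
together with $S^{ab}p_b=0$. Thus the centre obeys the
Mathisson--Papapetrou--Dixon equations [12, 13] exactly. The gauge
symmetry generated by $T_2$ fixes $x_*,p_*,S_*$ and turns the geodesic
segment from $x_*$ to $x$ in the spin plane.

Next we recover the model of Ref.~[1]. Let $A=0$, and let $\cM^d$ be
Minkowski space, $\rho=0$, or AdS space, $\rho=-R^{-2}$. Then
$\cF=\rho j$. By Eqs.~(11) and (18), the quantities $p^2+\rho f$ and
$(p\cdot j)^2-p^2f$ are independent of $\sigma$. Assume
$m^2+\rho s^2>0$. {\it Then the surface $C_1=C_2=0$ is the whole sheet
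with future directed $p$ of}
$$
p^2=-m^2+\rho(s^2-h^2),\qquad(Sp)^2=(s^2-h^2)(m^2+\rho h^2).
\eqno{(25)}
$$
Indeed, Eq.~(25) says that the two conserved quantities equal
$-m^2+\rho s^2$ and $m^2s^2$. These are their values at a centre with
$m_*=m$ and $s_*=s$. On any trajectory with these values,
$$
p^2=-m^2+\rho(s^2-f),\qquad f'^2=4(s^2-f)(m^2+\rho f).
\eqno{(26)}
$$
For $h^2\le f\le s^2$ the vector $p$ is timelike, so it keeps its time
orientation. This proves one inclusion. For the other, note that
$m^2+\rho f>0$ on this interval. Starting from any point of the sheet, $f$
therefore increases and reaches $s^2$ after the finite length
$\int\rd f/f'$. There $f'=0$, $p^2=-m^2$ and $\Lambda=m^2+\rho s^2>0$, as
required. The length is $\sigma_*=r$, where
$$
r=\frac{\sqrt{s^2-h^2}}{m}\quad(\rho=0),\qquad
\sinh\frac rR=\sqrt{\frac{s^2-h^2}{m^2R^2-s^2}}\quad(\rho<0).
\eqno{(27)}
$$
For $h=0$, Eq.~(25) is Eq.~(1) with
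$$
M=m^2R^2+s^2,\qquad\delta=-m^2R^2s^2 .
\eqno{(28)}
$$
The values $mR>s>0$ give all parameters with $M>2\sqrt{-\delta}>0$. This
is the massive range of Ref.~[3], and $mR$ is the minimal energy found
there.

It remains to show that the domain is large in a general background. Take
a point of $\cP$ with $p\cdot n=p\cdot j=0$, $j^2=s^2$ and $p=mu$, where
$u$ is a future unit timelike vector. Put $\ell=s/m$, and suppose that the
geodesic in the direction $-n$ exists up to the length $3\ell/2$.
Transport $u$ parallelly along it, and introduce the positive norm
$|v|^2=v^2+2(u\cdot v)^2$, for which $|v\cdot v'|\le|v||v'|$.
{\it If along this segment}
$$
|\cR^a{}_{bcd}n^bv^cn^d|\le\frac{|v|}{30\,\ell^2}\quad\mbox{\it for all }v,
\qquad|qF^a{}_bn^b|\le\frac{m}{30\,\ell},
\eqno{(29)}
$$
{\it then the point lies in $\Phi(\cU_h)$ for every $h<s$, and
$\sigma_*<3\ell/2$.}

To prove it, follow the flow (10) backwards for the length $\ell t$,
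$0\le t\le3/2$, and put $v(t)=j/s$ in a parallel frame. Then $v(0)$ is a
unit vector orthogonal to $\dot v(0)=u$, and Eq.~(29) gives
$|\ddot v|\le(|v|+1)/30$. Write $v=v(0)+tu+z$, and note that
$|v(0)+tu|<1.81$. As long as $|v|\le2$ we have
$$
|\ddot z|\le0.1,\qquad|\dot z|\le0.15,\qquad|z|<0.12 ,
\eqno{(30)}
$$
and so $|v|<1.93$. By continuity these bounds hold on the whole interval.
Consequently
$$
\tfrac12\,\pa_t^2(v^2)=\dot v^2+v\cdot\ddot v\le-1+0.3+0.15^2+0.2<0 ,
\eqno{(31.a)}
$$
$$
v^2\big|_{t=3/2}\le-1.25+2\cdot1.81\cdot0.12+0.12^2<0 .
\eqno{(31.b)}
$$
At $t=0$, Eq.~(31.a) gives $\Lambda>0$. Since $\pa_t(v^2)=0$ there,
$\pa_t(v^2)<0$ for all $t>0$. Hence $f=s^2v^2$ passes through $h^2$
exactly once. That point belongs to $\cU_h$, and $\Phi$ maps it to the
given one.

If Eq.~(29) holds for all directions $n$ in the spin plane, the entire
gauge circle generated by $T_2$ lies in the domain. The centre-of-mass
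description has a limitation of the same order, since its symplectic form
degenerates at $\Lambda=0$.

\section{Obstruction to couplings of shorter range}

We now consider all possible couplings, at first order around Minkowski
space or the universal cover of AdS space, with $A=0$. We use the
variables $x,P,S$, whose brackets do not depend on the background. Let
$\Sigma\subset\cZ_h$ be the unperturbed constraint surface. We treat two
cases together. In the massive case $\Sigma$ is the sheet (25), and $T_i$
are given by Eq.~(23). In the continuous spin case [4] the space is flat,
$p$ is future directed, and
$$
T_1=\tfrac12p^2,\qquad T_2=\tfrac12\big((Sp)^2-h^2p^2-\Delta^2\big),
\qquad\Delta\ne0 .
\eqno{(32)}
$$

A first-order coupling assigns to each smooth perturbation
$\psi=(\delta e,\delta A)$ two smooth functions $\delta T_i[\psi]$ on
$\Sigma$, linear in $\psi$. It may be purely gravitational, or purely
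electromagnetic with $q\ne0$, or both. We impose three requirements.

(i) {\it Involution.} The constraints remain first class. Since
$\{T_1,T_2\}=0$ identically, this means
$$
\{T_1,\delta T_2\}+\{\delta T_1,T_2\}=0\quad\mbox{on }\Sigma .
\eqno{(33)}
$$

(ii) {\it Covariance.} If $\psi$ is an infinitesimal diffeomorphism, local
Lorentz or $U(1)$ transformation, then $\delta T_i=\{T_i,G\}$, where $G$
is its canonical generator. In particular,
$$
\psi=({\cal L}_\zeta e,\rd\alpha)\quad\Longrightarrow\quad
G=\zeta^mP_m+q\alpha .
\eqno{(34)}
$$

(iii) {\it Finite range.} For each $w\in\Sigma$ there is a compact set
$K(w)\subset\cM^d$ such that $\delta T_i[\psi](w)=0$ whenever $\psi$
vanishes near $K(w)$. Moreover, $K(gw)=gK(w)$ for isometries $g$ connected
to the identity.

Terms with finitely many derivatives of the fields obey (iii) with
$K(w)=\{x\}$. The choice of the $T_i$ is immaterial, since a change of
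basis of the constraints replaces the $\delta T_i$ on $\Sigma$ by
pointwise linear combinations.

We begin with the gauge orbits. Fix $w\in\Sigma$, and let $w(t,\varphi)$
be its image under the flows of $T_1$ and $T_2$, with parameters $t$ and
$\varphi$. In both cases $w(t,\varphi)=g_{t,\varphi}w$ for a two-parameter
abelian group of isometries.

In the massive case, choose static coordinates around the central
geodesic, which passes through $x_*$ in the direction $u=p_*/m$. Let $y^0$
be the time, normalized to proper time on this geodesic. The slices
$y^0={\rm const}$ are Euclidean or hyperbolic spaces. On $\cD$, consider
the field $e=u$, $Dp=Dn=Dj=0$. Its contraction with the form (5) is
$-u\cdot Dp=-\rd T_1$, because the curvature term vanishes when
$u\cdot n=u\cdot j=0$. So $T_1$ generates parallel transport along the
central geodesic, which is induced by $y^0\to y^0+t$. By Eq.~(6), $T_2$
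generates the rotation through the angle $\varphi$ in the spin plane. The
same holds on $\Sigma$, since $\Phi$ is canonical and commutes with
isometries. Hence $x$ sweeps out a cylinder of radius $r$, as in Ref.~[8].
We take the vielbein independent of $y^0$. Then $P_0$ is the value of
$\theta$ on the generator of time translations, and Eq.~(14) gives
$P_0=p_*\cdot u=-m$ on the orbit.

In the continuous spin case, the functions (32) are Casimir functions of
the Poincar\'e generators $p$ and $J=x\wedge p+S$, because
$(Sp)^2-h^2p^2$ is minus the squared norm of the three-vector $p\wedge J$.
Their flows conserve the generators, and so act on $w$ by one-parameter
groups of Poincar\'e transformations preserving $p$. The flow of $T_1$ is
the translation by $tp$. For $T_2$ one has
$\pa_\varphi x=(p\cdot j)j-h^2p$, so $p\cdot\pa_\varphi x=\Delta^2$.
Therefore, for every point $y$,
$$
p\cdot(g_{t,\varphi}y)=p\cdot y+\Delta^2\varphi .
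\eqno{(35)}
$$
Here we use inertial coordinates and the constant vielbein, so that
$P_0=p_0\ne0$.

In either case define the closed tubes
$\cT_\varphi=\bigcup_tK(w(t,\varphi))$. Each meets the slab
$0\le y^0\le1$ in a compact set. For compactly supported $\psi$ put
$$
\chi[\psi]=\int_{-\infty}^{\infty}
\delta T_1[\psi]\big(w(t,\varphi)\big)\,\rd t .
\eqno{(36)}
$$
This functional has three properties.

First, {\it $\chi$ does not depend on $\varphi$.} On the orbit, Eq.~(33)
reads
$$
\pa_\varphi\,\delta T_1=\pa_t\,\delta T_2 .
\eqno{(37)}
$$
By (iii), both $\delta T_i$ vanish for large $|t|$, locally uniformly in
$\varphi$. It remains to integrate Eq.~(37) over $t$.

Second, {\it $\chi$ is not identically zero.} Let $\beta(y^0)$ rise
smoothly from $0$ to $1$ inside the slab. Let $\psi_0$ be the perturbation
(34) with $\zeta=\beta\,\pa_0$ and $\alpha=0$, or with $\zeta=0$ and
$\alpha=\beta$. It is supported in the slab. Take a compactly supported
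smooth function $c$ equal to $1$ near the part of $\cT_0$ in the slab.
Then $c\psi_0-\psi_0$ vanishes near $\cT_0$. Using (iii) and (ii) at
$\varphi=0$, we get
$$
\chi[c\psi_0]=-\int\pa_tG\,\rd t=-P_0\quad\mbox{or}\quad-q ,
\eqno{(38)}
$$
which is non-zero.

Third, {\it $\chi[\psi]=0$ if the support of $\psi$ misses
$\cT_0\cap\cT_\varphi$ for some $\varphi$.} Indeed, the support then meets
$\cT_0$ and $\cT_\varphi$ in two disjoint compact sets. Choose a smooth
$c$ equal to $0$ near the first and to $1$ near the second. Evaluating
Eq.~(36) at the angle $0$ gives $\chi[c\psi]=0$. Evaluating it at the
angle $\varphi$ gives $\chi[(1-c)\psi]=0$.

The last two properties imply
$$
\cT_0\cap\cT_\varphi\ne\emptyset\qquad\mbox{for all }\varphi .
\eqno{(39)}
$$

In the massive case, project $K(w)$ and $x$ onto a static slice. Define
the range of the coupling as the largest distance from $x$ to a point of
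$K(w)$ in this projection. The extent of $K(w)$ in time does not count.
{\it Every coupling obeying (i)--(iii) has range at least $r$, with $r$
given by Eq.~(27). If the range equals $r$, then $\chi$ is supported on
the central geodesic.} Indeed, the projections of $\cT_0$ and $\cT_\pi$
lie in two balls whose radius is the range and whose centres are $2r$
apart. For a range less than $r$ the balls are disjoint, contrary to
Eq.~(39). For range $r$ they meet only at the spatial origin, and the
third property applies.

The model of Sec.~3 attains this bound. Its constraints depend smoothly on
the background, commute, and are covariant by construction. Their values
at $w$ involve the fields only near the geodesic segment from $x$ to
$x_*$. So their linearization obeys (i)--(iii), with $K(w)$ equal to this
segment. The segment lies in a static slice and has length $r$. Note that
$r\to0$ as $h\to s$. This limit is the degenerate model that was coupled
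locally in Ref.~[4].

{\it In the continuous spin case no coupling obeys (i)--(iii).} The
function $p\cdot y$ is bounded on $\cT_0$, because $K(w)$ is compact and
$p^2=0$. By Eq.~(35), $\cT_\varphi$ is then disjoint from $\cT_0$ for
large $\varphi$, contrary to Eq.~(39).

The perturbations used above do not solve any field equations, so one
might hope for local constraints on vacuum backgrounds. {\it For the
massive particle near Minkowski space, $d\ge4$, no translation invariant
coupling with finitely many derivatives obeys (i) and (ii), even if $\psi$
is restricted to solutions of the linearized vacuum Einstein or Maxwell
equations.} To see this, take the static solutions
$$
\delta e^0=V\rd y^0,\quad\delta e^i=-\frac{V}{d-3}\,\rd y^i,
\qquad\mbox{or}\qquad\delta A=V\rd y^0 ,
\eqno{(40)}
$$
with $V$ harmonic. Let the coupling contain at most $N$ derivatives, and
let $y^1,y^2$ span the spin plane. By Hermite interpolation there is a
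polynomial in $y^1+iy^2$ which agrees to order $N$ with $1$ at the
position $\varphi=0$, and with $0$ at the position $\varphi=\pi$. Let $V$
be its real part. Then $\delta T_1=0$ at $\varphi=\pi$. At $\varphi=0$ we
may replace $V$ by $1$. This is the perturbation (34) with
$\zeta=y^0\pa_0-y^i\pa_i/(d-3)$, or with $\alpha=y^0$. Since $P_i=0$ on
the orbit, it gives $\delta T_1=m$, or $\delta T_1=-q$. But translation
invariance makes $\delta T_2$ independent of $t$, so by Eq.~(37)
$\delta T_1$ cannot depend on $\varphi$. This is a contradiction.

\section{Conclusion}

We have extended the massive spinning particle of Ref.~[1] from constant
curvature to arbitrary gravitational and electromagnetic backgrounds,
without changing its brackets or losing a gauge symmetry. For a neutral
particle the construction has a simple meaning. A state defines a Jacobi
field along a spacelike geodesic. The spin is the length of this field at
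its first maximum, and the mass is the length of its derivative there. As
a by-product, canonical coordinates on $T^*\cM^{2d-2}$ become Darboux
coordinates on the open part $\Phi(\cU_0)$ of the Tulczyjew--Dixon phase
space, with the spin magnitude and its conjugate angle included. No
expansion in spin or curvature is involved.

The constraints are nonlocal with respect to the position $x$, and their
range (27) is the smallest possible. The bound also holds around AdS
space, so terms with inverse powers of the cosmological constant cannot
evade it. It concerns couplings on the given phase space that admit a
first-order expansion in the external field. It does not exclude singular
couplings, additional degrees of freedom or, for continuous spin,
couplings of infinite range.

Several problems remain. The action is given in first-order form, and we
have no closed expression for the result of eliminating the momenta in a
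general background. In $d>4$ the spin tensor is a simple bivector, so
spins of mixed symmetry are not covered. Finally, our results are
classical, and we do not know whether the constraints (19) can be
quantized as commuting operators.

\section*{References}

\begin{enumerate}
\renewcommand{\labelenumi}{[\arabic{enumi}]}
\item S.M. Kuzenko, S.L. Lyakhovich, A.Yu. Segal and A.A. Sharapov,
``Anti-de Sitter spinning particle and two-sphere'', arXiv preprint
(November 1994).
\item S.M. Kuzenko, S.L. Lyakhovich and A.Yu. Segal, Int. J. Mod. Phys.
{\bf A10}, 1529 (1995), hep-th/9403196.
\item S.M. Kuzenko, S.L. Lyakhovich, A.Yu. Segal and A.A. Sharapov,
``Massive spinning particle on anti-de Sitter space'', hep-th/9509062.
\item S.L. Lyakhovich, A.Yu. Segal and A.A. Sharapov, ``A universal model
of $D=4$ spinning particle'', hep-th/9603174.
\item \L. Bratek, ``Fundamental relativistic rotator. Hessian singularity
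and the issue of the minimal interaction with electromagnetic field'',
arXiv:1006.5566.
\item S.L. Lyakhovich, A.A. Sharapov and K.M. Shekhter, ``Spinning
particle dynamics on six-dimensional Minkowski space'', hep-th/9609133.
\item I.L. Buchbinder, S.A. Fedoruk, A.P. Isaev and V.A. Krykhtin,
``Infinite (continuous) spin particle in constant curvature space'',
arXiv:2402.13879.
\item D.S. Kaparulin and S.L. Lyakhovich, ``World sheets of spinning
particles'', arXiv:1708.04461.
\item D.S. Kaparulin and I.A. Retuntsev, ``On the world sheet of anyon in
the external electromagnetic field'', arXiv:2011.06386.
\item J. Vines, D. Kunst, J. Steinhoff and T. Hinderer, Phys. Rev.
{\bf D93}, 103008 (2016).
\item J.-H. Kim and S. Lee, ``Universality in relativistic spinning
particle models'', arXiv:2603.27353.
\item W.G. Dixon, Proc. Roy. Soc. Lond. {\bf A314}, 499 (1970).
\item H.P. K\"unzle, J. Math. Phys. {\bf 13}, 739 (1972); J.-M. Souriau,
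Ann. Inst. H. Poincar\'e {\bf A20}, 315 (1974).
\item A.L. Besse, {\it Manifolds all of whose Geodesics are Closed}
(Springer, Berlin, 1978).
\item \'E.\'E. Flanagan, D.A. Nichols, L.C. Stein and J. Vines, Phys. Rev.
{\bf D93}, 104007 (2016).
\end{enumerate}

\end{document}
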